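\documentclass[epj]{svjour}
\usepackage{amsmath,amssymb}
\begin{document}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\ad}{\mathrm{ad}\,}
\newcommand{\E}{\mathcal{E}}

\title{Exact Infrared Bounds for Landau-Gauge Yang-Mills Theory at High Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{
Gluons and ghosts at finite temperature are studied in the absolute lattice Landau gauge, without truncation. A sum rule, valid on every configuration, bounds the zero mode of the gluon field on a torus of length $L$ by $2\pi/L$ times the Kugo-Ojima defect $1+u$, averaged over a twist of the gauge transformation. The constant is optimal, and Zwanziger's bound follows on replacing $1+u$ by one. If the defect decays like $L^{-2\kappa}$, the chromomagnetic propagator at zero momentum is therefore at most of order $L^{1-4\kappa}$, at any temperature and coupling. This is, as an inequality, the relation between the infrared exponents known so far from Dyson-Schwinger equations with a power-law ansatz. In the chromoelectric direction the defect at non-zero twist tends to one at high temperature. Furthermore, the momentum average of the ghost dressing function is bounded uniformly in the volume. Whether the chromomagnetic defect does vanish is not decided.
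\PACS{
{11.10.Wx}{Finite-temperature field theory} \and
{11.15.Ha}{Lattice gauge theory} \and
{12.38.Aw}{General properties of QCD} \and
{14.70.Dj}{Gluons}}
}
\maketitle

\section{Introduction}

The chromomagnetic sector of Yang-Mills theory stays nonperturbative at any temperature \cite{Linde}. Maas, Wambach and Alkofer \cite{MWA} studied it with truncated Dyson-Schwinger equations (DSEs) in Landau gauge. For the static ghost dressing function, and for the propagator of gluons transverse to the heat bath, they found
\begin{equation}
G(p)\sim p^{-2\kappa},\qquad D_T(p)\sim p^{4\kappa-1},\label{scaling}
\end{equation}
with $\kappa=1/2$ or $\kappa\approx0.3976$. The enhanced ghost of the Kugo-Ojima scenario \cite{KO} then comes with the vanishing gluon propagator of the Gribov-Zwanziger scenario \cite{Gribov,Z94}. Longitudinal gluons were found to be screened instead. The calculation used a bare ghost-gluon vertex, no two-loop diagrams, and finitely many Matsubara frequencies.

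The relation between the two exponents in (\ref{scaling}) goes back to vacuum studies \cite{scal}. It has since been extended to the whole tower of equations by power counting \cite{power}, which presupposes power laws for all vertices and no cancellation of the leading terms. The functional equations also have decoupling solutions, with finite $G(0)$ and $D_T(0)>0$ \cite{dec}. These are favored by simulations at relative minima of the gauge functional \cite{CMgluon,CMghost,latT,latKO}. For the absolute minimum the question is open, and scaling has been proposed there \cite{Maas09}.

Little is known without approximation. Zwanziger proved that inside the Gribov horizon the zero mode of the gluon field on a torus of length $L$ is at most $2\pi/L$, and he obtained a related integral bound on the propagator \cite{Z91}. In three dimensions these bounds still admit a propagator that diverges almost like $1/p$. They contain no information on the ghost. The rigorous upper bound on the ghost propagator \cite{CMghost} involves the lowest Faddeev-Popov eigenvalue, whose volume dependence is not controlled.

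The aim of this work is to obtain the link between ghost and gluon in (\ref{scaling}) exactly. It will be shown that in the absolute Landau gauge Zwanziger's bound can be multiplied by the Kugo-Ojima defect, averaged over a twist. No vertex has to be modeled, and all Matsubara frequencies are kept. The value of $\kappa$ is not determined by the argument.

The method treats gauge fixing as the ground-state problem of a spin glass \cite{MPR}. Three ideas are taken from condensed matter physics \cite{twist}: the definition of a stiffness by a twist, the periodicity of the energy in the twist, and the distinction between the stiffness of one minimum and that of the ground state. What is added here is their use for the Kugo-Ojima parameter, together with a cusp that is enforced by the non-Abelian color symmetry.

Section \ref{sgauge} fixes the notation, and the sum rule is derived in section \ref{ssum}. Section \ref{sir} treats the transverse gluons, their Schwinger function, the longitudinal sector and the ghosts. The range of validity is assessed in section \ref{sdisc}, and section \ref{sconc} concludes. Two appendices contain the technical steps.

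\section{Aspects of the absolute Landau gauge}\label{sgauge}

The gauge group is SU($N_c$), with $n=N_c^2-1$ generators. The periodic lattice has extensions $L_0=N_t\ge2$ and $L_i=L\ge N_t$, and $V=N_tL^3$ sites. The temperature is $T=1/(aN_t)$. Lattice units are used, and the coupling $g$ is absorbed in the gluon field. Expectation values refer to the Wilson action
\[
S=\beta\sum_p\Big(1-\frac{1}{N_c}\mathrm{Re}\,\tr U_p\Big),\qquad\beta=\frac{2N_c}{g^2}.
\]
The Lie algebra carries the scalar product $X\cdot Y=-2\,\tr XY$, and $d$ is the corresponding distance on the group. Round brackets $(\,,)$ include a sum over the lattice.

A gauge transformation acts as $U^\gamma_\mu(x)=\gamma(x)U_\mu(x)\gamma(x+\hat\mu)^{-1}$. The absolute Landau gauge selects a global minimum of
\begin{equation}
F[\gamma]=\sum_{x,\mu}f\big(U^\gamma_\mu(x)\big).\label{func}
\end{equation}
Two choices of $f$ are in use \cite{log}. The linear one is $f=2(N_c-\mathrm{Re}\,\tr U)$, with the gluon field $A$ the traceless part of $(U-U^\dagger)/2$. The logarithmic one is $f=d(U,1)^2/2$, with $A$ the shortest logarithm of $U$. Both are class functions, and for both
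\begin{equation}
s\mapsto f(Ue^{sX})-\tfrac12s^2|X|^2\quad\text{is concave.}\label{conc}
\end{equation}
At the links of a minimum $f$ is analytic, and
\[
f(Ue^{sX})=f(U)+s\,A\cdot X+\tfrac12s^2X\cdot KX+O(s^3),
\]
with a color matrix $K\le1$. These properties are verified in appendix \ref{areg}.

Under $\gamma\to e^{-\chi}\gamma$ the first variation of $F$ is $(A,\nabla\chi)$, so $A$ is transverse at a minimum. The first variation of $A$ defines the covariant derivative $D\chi$. The second variation of $F$ is $(\chi,M\chi)$, with the Faddeev-Popov operator $M=\nabla^TD\ge0$.

With the zero mode $\bar A_\mu=V^{-1}\sum_xA_\mu(x)$, the gluon propagator at zero momentum is
\[
D_{\mu\mu}(0)=\frac Vn\langle|\bar A_\mu|^2\rangle .
\]
Its transverse part is $D_T(0)=D_{11}(0)$ and its longitudinal part is $D_{00}(0)$. The ghost dressing function is
\[
G(p)=\frac{\hat p^2}{n}\sum_a\big\langle(e_pt^a,M^{-1}e_pt^a)\big\rangle,\qquad p\neq0 .
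\]
Here $e_p$ is a normalized plane wave, $\hat p^2$ is its eigenvalue under $\nabla^T\nabla$, and the $t^a$ are the orthonormal Gell-Mann generators.

Let $ia_k$ be the eigenvalues of $\bar A_\mu$. Its norm in the adjoint representation is $\|\ad\bar A_\mu\|=a_{\max}-a_{\min}$. In this notation Zwanziger's bound \cite{Z91} reads, in the continuum,
\begin{equation}
\|\ad\bar A_\mu\|\le\frac{2\pi}{L_\mu}.\label{zw}
\end{equation}

The Kugo-Ojima criterion is $1+u=0$, where $u$ is the correlator of two covariant derivatives of the ghost field at zero momentum. In the continuum $1+u=1/G(0)$ \cite{KO}. The quantity $1+u$ will be called the defect.

\section{Sum rule}\label{ssum}

Throughout this section the configuration $U$ is fixed and arbitrary, and either choice of $f$ may be used.

Choose a direction $\mu$ and put $H=i\,\mathrm{diag}(1,-1,0,\dots,0)$. Then $|H|^2=4$ and $e^{2\pi H}=1$. Let $\E(\theta)$ be the minimum of (\ref{func}) over all gauge transformations that obey
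\begin{equation}
\gamma(x+L_\mu\hat\mu)=e^{-\theta H}\gamma(x)\label{tw}
\end{equation}
and are periodic in the other directions. The links $U$ remain periodic, so the physical system is unchanged. The gauge-fixed field is periodic up to a constant color rotation, it is transverse, and $M\ge0$. Each $\theta$ thus defines an absolute Landau gauge, and $\theta=0$ is the usual one. The function $\E$ has period $2\pi$.

Since $f$ is a class function, a factor $e^{-tx_\mu H}$ in the gauge transformation has the same effect on $F$ as multiplying every transformed link in direction $\mu$ by $e^{tH}$. Taking $t=\theta/L_\mu$ gives
\[
\E(\theta)=\min_{\gamma\ \mathrm{periodic}}\sum_{x,\nu}f\big(U^\gamma_\nu(x)\,e^{\delta_{\mu\nu}\theta H/L_\mu}\big).
\]
A minimum of concave functions is concave. Hence, by (\ref{conc}),
\begin{equation}
\E(\theta)-\frac{2V}{L_\mu^2}\,\theta^2\quad\text{is concave.}\label{semi}
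\end{equation}

Now let $\gamma$ be a minimum at the angle $\theta$. Every nearby transformation with angle $\theta+tL_\mu$ has the form $e^{-tx_\mu H}e^{-\chi}\gamma$, where $\chi$ obeys the same boundary condition as $A$. Up to terms of third order in $t$ and $\chi$, its functional is
\begin{align}
F={}&\E(\theta)+tVh+\frac{t^2}{2}\sum_xH\cdot K_\mu(x)H\nonumber\\
&+t\,(b,\chi)+\frac12(\chi,M\chi),\label{exp}
\end{align}
where $h=H\cdot\bar A_\mu$ and $b=D_\mu^TH$. The minimum of the quadratic terms over $\chi$ is $2Vt^2\sigma_\mu(\theta)$, with
\begin{equation}
\sigma_\mu(\theta)=\frac1{4V}\Big[\sum_xH\cdot K_\mu(x)H-(H,D_\mu M^{-1}D_\mu^TH)\Big].\label{sigma}
\end{equation}
If there are several minima, the smallest value is taken. Clearly $\sigma_\mu\le1$.

In the continuum $K=1$, and the second term is the Kugo-Ojima correlator for the color direction $H$ and the Lorentz direction $\mu$. Thus $\sigma_\mu$ is the defect $1+u$ of a single configuration. Up to sign and normalization, it is a diagonal element of the lattice horizon tensor of refs.\ \cite{Z94,latKO}.

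By appendix \ref{areg}, a minimum can be chosen that is twice continuously differentiable in $\theta$, except at finitely many angles $0=\theta_0<\theta_1<\dots<\theta_m<2\pi$. Let $\theta$ be none of these. For any minimum and any $\chi=t\chi_1$, expression (\ref{exp}) is an upper bound on $\E(\theta+tL_\mu)$, with equality at $t=0$. This fixes $\E'$ and gives $L_\mu^2\E''\le4V\sigma_\mu$. Along the smooth family of minima, (\ref{exp}) equals $\E(\theta+tL_\mu)$ for some $\chi=t\chi_1+O(t^2)$. This gives the opposite inequality. Therefore
\begin{equation}
\E'(\theta)=\frac{V}{L_\mu}h(\theta),\qquad\E''(\theta)=\frac{4V}{L_\mu^2}\sigma_\mu(\theta).\label{der}
\end{equation}

By (\ref{semi}), $h(\theta)-4\theta/L_\mu$ is non-increasing. So $\sigma_\mu$ is integrable, and $h$ can only jump downwards,
\[
J_j=h(\theta_j-0)-h(\theta_j+0)\ge0 .
\]
As $h$ is periodic, the jumps must undo its smooth increase,
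\begin{equation}
\sum_{j=0}^mJ_j=\frac{8\pi}{L_\mu}\bar\sigma_\mu,\qquad
\bar\sigma_\mu=\int_0^{2\pi}\frac{d\theta}{2\pi}\,\sigma_\mu(\theta).\label{jumps}
\end{equation}
In particular $0\le\bar\sigma_\mu\le1$.

The non-Abelian symmetry determines the jump at $\theta=0$. At this angle $v\gamma$ is a minimum together with $\gamma$, for every constant $v$ in the group. As $v$ varies, $H\cdot v\bar A_\mu v^{-1}$ ranges between $\pm2\|\ad\bar A_\mu\|$ and attains both values. Equation (\ref{exp}) with $\chi=0$ then yields, for either sign of $t$,
\[
\E(tL_\mu)\le\E(0)-2V|t|\,\|\ad\bar A_\mu\|+O(t^2).
\]
Thus $\E$ has a cusp, with $J_0\ge4\|\ad\bar A_\mu\|$ for every untwisted minimum. Conversely, twisted minima accumulate at untwisted ones as $\theta\to0$, so that $|h(\pm0)|\le2\max\|\ad\bar A_\mu\|$. Together these give $J_0=4\max\|\ad\bar A_\mu\|$, and (\ref{jumps}) becomes
\begin{equation}
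\max\|\ad\bar A_\mu\|+\frac14\sum_{j=1}^mJ_j=\frac{2\pi}{L_\mu}\,\bar\sigma_\mu .\label{rule}
\end{equation}
The maximum runs over the global minima of the ordinary, periodic problem. Since no $J_j$ is negative, each of them obeys
\begin{equation}
\boxed{\;\|\ad\bar A_\mu\|\le\frac{2\pi}{L_\mu}\,\bar\sigma_\mu\;}\label{main}
\end{equation}

Equations (\ref{rule}) and (\ref{main}) are the main result. They hold for every configuration, and hence for any action, coupling, temperature and matter content. They also hold in the three-dimensional theory of the infinite-temperature limit, since the number of dimensions was not used.

The constant in (\ref{main}) cannot be lowered. For the logarithmic choice take $U_\mu=e^{\pi H/L_\mu}$ and all other links equal to one. Each line in direction $\mu$ divides a shortest geodesic into equal parts, so this is a global minimum. It has $\|\ad\bar A_\mu\|=2\pi/L_\mu$, and (\ref{main}) is an equality with $\bar\sigma_\mu=1$.

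\section{Infrared properties}\label{sir}

\subsection{Transverse gluons}

The $a_k$ have zero sum and lie in an interval of length $\|\ad\bar A_\mu\|$. Hence $|\bar A_\mu|^2=2\sum_ka_k^2\le N_c\|\ad\bar A_\mu\|^2/2$. For $\mu=1$, equation (\ref{main}) gives
\begin{equation}
D_T(0)\le\frac{2\pi^2N_c}{n}\,N_tL\,\langle\bar\sigma_1^2\rangle .\label{DT}
\end{equation}

A ghost dressing function $G\sim p^{-2\kappa}$ corresponds on a torus to a defect of order $L^{-2\kappa}$, cf.\ ref.\ \cite{torus}. Let $\kappa$ be defined in this way. Then, at fixed $\beta$ and $N_t$,
\begin{equation}
\langle\bar\sigma_1^2\rangle^{1/2}=O(L^{-2\kappa})\ \Longrightarrow\ D_T(0)=O(L^{1-4\kappa}).\label{expo}
\end{equation}
This is the power in (\ref{scaling}) at $p\sim1/L$. Any $\kappa>1/4$ forces the chromomagnetic propagator to vanish at zero momentum. The two values of ref.\ \cite{MWA} give $O(L^{-1})$ and $O(L^{-0.59})$. The temperature enters the bound (\ref{DT}) explicitly only through the prefactor $N_t$. On a symmetric four-dimensional lattice the same argument gives $O(L^{2-4\kappa})$, which is the vacuum relation \cite{scal}.

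There is also a version for first moments,
\begin{equation}
V\langle|\bar A_1|\rangle^2\le2\pi^2N_c\,N_tL\,\langle\bar\sigma_1\rangle^2 .\label{first}
\end{equation}
The left side is, up to constant factors, the quantity used in ref.\ \cite{CMgluon} to extrapolate $D(0)$. It was found there to approach a non-zero limit for relative minima. If the same is true for absolute minima, then $\langle\bar\sigma_1\rangle\ge cL^{-1/2}$, and both values of $\kappa$ in ref.\ \cite{MWA} are excluded.

For the canonically normalized field, and with the physical length $\ell=aL$, equation (\ref{DT}) reads
\[
g^2T\,\frac{D_T(0)}{\langle\bar\sigma_1^2\rangle}\le\frac{2\pi^2N_c}{n}\,\ell .
\]
The left side has the form $g^2DG^2$, which is not renormalized in Landau gauge \cite{Taylor}. This is a further gain over (\ref{zw}). The bare defect is expected to vanish logarithmically with the lattice spacing \cite{Boucaud}. In that case (\ref{zw}) no longer restricts the renormalized zero mode in the continuum limit, whereas (\ref{main}) still does.

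\subsection{Schwinger function}

Let $\mathcal A(z)$ be the sum of $A_1$ over the slice $x_3=z$. The static transverse Schwinger function is
\[
\Delta(z)=\frac{\langle\mathcal A(z)\cdot\mathcal A(0)\rangle}{nN_tL^2}.
\]
It obeys $|\Delta(z)|\le\Delta(0)$ and $\sum_z\Delta(z)=D_T(0)$. With (\ref{DT}) it follows that
\begin{equation}
\sum_{z:\,\Delta(z)<0}|\Delta(z)|\ge\Delta(0)-\frac{2\pi^2N_c}{n}N_tL\langle\bar\sigma_1^2\rangle .
\end{equation}
For $\kappa>1/4$ the last term vanishes as $L\to\infty$. Then either $\Delta$ tends to zero identically, or it takes negative values on arbitrarily large lattices. Negative values rule out a positive spectral representation. This is the maximal violation of positivity in the sense of ref.\ \cite{Z91}, obtained here from the ghost sector alone.

\subsection{Longitudinal sector}

For the rest of this section $f$ is the logarithmic choice. Constants $C$ depend only on $N_c$ and $N_t$.

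For $\mu=0$ the factor $2\pi/L_\mu$ in (\ref{main}) is the first Matsubara frequency, which does not decrease with the volume. Moreover, the temporal defect is not small at high temperature, that is, for large $\beta$ at fixed $N_t$. This can be shown without any assumption.

Let $P_{\vec x}$ be the untraced Polyakov loop. With the twist (\ref{tw}), the product of the transformed temporal links at $\vec x$ is $\gamma P_{\vec x}\gamma^{-1}e^{\theta H}$. The triangle and Cauchy-Schwarz inequalities give
\[
\E(\theta)\ge q(\theta)=\frac1{2N_t}\sum_{\vec x}d_*\big(P_{\vec x},e^{-\theta H}\big)^2,
\]
where $d_*$ is the distance between conjugacy classes.

The space of classes is isometric to the Weyl alcove $a_1\ge\dots\ge a_{N_c}\ge a_1-2\pi$, $\sum_ka_k=0$. For $0\le\theta\le\pi$ the class of $e^{-\theta H}$ is the point $\theta(1,0,\dots,0,-1)$. On this interval $q$ is therefore a quadratic polynomial, with $q''=4V/N_t^2$. By (\ref{semi}), the difference $r=\E-q$ is concave there.

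A trial gauge, constructed in appendix \ref{atrial}, shows that $0\le r(\theta)\le\eta$. Here $\eta$ is independent of $\theta$, and
\begin{equation}
\langle\eta\rangle\le CV(\ln\beta/\beta)^{1/4}\label{eta}
\end{equation}
for $\beta\ge3$ and $L\ge\beta^{1/4}$. For $0<\delta<\pi/2$, concavity implies that the slope of $r$ is at most $\eta/\delta$ at $\delta$, and at least $-\eta/\delta$ at $\pi-\delta$. By (\ref{der}), $r''=-4V(1-\sigma_0)/N_t^2$ away from the exceptional angles. Integration yields
\begin{equation}
0\le\Big\langle\int_\delta^{\pi-\delta}\!d\theta\,\big(1-\sigma_0(\theta)\big)\Big\rangle\le\frac C\delta\Big(\frac{\ln\beta}{\beta}\Big)^{1/4}.\label{elec}
\end{equation}

The bound is uniform in the volume. At high temperature the chromoelectric Kugo-Ojima parameter is thus close to $0$ rather than $-1$, for most configurations and angles. This agrees with the different behavior of the two polarizations found in ref.\ \cite{MWA}. It does not by itself prove that $D_{00}(0)$ is finite and non-zero.

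\subsection{Ghosts}

The reasoning of section \ref{ssum} can also be applied to a single link. It then limits the enhancement of the ghost.

Regard the untwisted minimum $\E$ as a function of $U$. Let $\partial$ be the derivative along $U_l\to U_le^{st^a}$, for a link $l$ and a generator $t^a$. This curve is a circle. On it, $\E-s^2/2$ is concave by (\ref{conc}), and $\E$ is piecewise twice differentiable by appendix \ref{areg}. Integrate the derivative of $e^{-S}\partial\E$ around the circle, and then over the remaining variables. All jumps are negative, so
\begin{equation}
\langle\partial^2\E\rangle\ge\langle\partial\E\,\partial S\rangle .\label{dse}
\end{equation}
This is a Dyson-Schwinger equation in which the contribution from the boundary of the fundamental modular region has a definite sign.

For almost every $U$ the derivatives exist for all $l$ and $a$. Let $\gamma$ be a minimum and $y$ the end point of $l$. The variation multiplies $U^\gamma_l$ by $e^{sX^a}$, where the $X^a=\gamma(y)t^a\gamma(y)^{-1}$ are again orthonormal. To first order it changes $A_l$ by $sB_lX^a$, with
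\[
B_l=\frac{\ad A_l}{1-e^{-\ad A_l}} .
\]
The eigenvalues $i\alpha$ of $\ad A_l$ obey $|\alpha|<2\pi$. The corresponding singular values of $B_l$ are $(\alpha/2)/\sin(\alpha/2)$. Hence $B_lB_l^T\ge1$.

Using $e^{-s\chi}\gamma$ as a trial transformation gives $\partial\E=A_l\cdot X^a$ and
\[
\partial^2\E\le1+2\,B_lX^a\cdot\nabla_l\chi+(\chi,M\chi)
\]
for every $\chi$. The left side is finite for all $l$ and $a$, so $M$ has only constant zero modes. Minimizing over $\chi$ and summing over $a$ yields
\[
\sum_a\partial^2\E\le n-\tr\big(\nabla_lM^{-1}\nabla_l^T\big).
\]
Summed over the $4V$ links, the traces give $\Tr(M^{-1}\nabla^T\nabla)$. The expectation value of this is $n\sum_{p\ne0}G(p)$. With (\ref{dse}) and the Cauchy-Schwarz inequality,
\[
n\sum_{p\ne0}G(p)\le4nV+\Big\langle\sum_l|A_l|^2\Big\rangle^{\frac12}\Big\langle\sum_{l,a}(\partial S)^2\Big\rangle^{\frac12}.
\]

The first sum on the right is at most $8\pi^2N_cV$. For the second, partial integration gives $\langle(\partial S)^2\rangle=\langle\partial^2S\rangle$. There are $6V$ plaquettes with four links each, and $\sum_a(t^a)^2=-n/(2N_c)$. Thus $\sum_{l,a}\partial^2S\le12n\beta V/N_c$. The result is
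\begin{equation}
\frac1V\sum_{p\ne0}G(p)\le4+\pi\sqrt{96\beta/n},\label{ghost}
\end{equation}
for every volume, temperature and coupling.

All terms of the sum are positive. The static ones alone therefore obey $L^{-3}\sum_{\vec p\ne0}G(0,\vec p)\le C(1+\sqrt\beta)$. A lower bound $G(0,\vec p)\ge c|\vec p|^{-2\kappa}$ at small momenta can thus hold uniformly in $L$ only if $\kappa<3/2$. Both solutions of ref.\ \cite{MWA} are compatible with this.

\section{Discussion}\label{sdisc}

The sum rule (\ref{rule}) and the bounds (\ref{main}), (\ref{DT}), (\ref{elec}) and (\ref{ghost}) involve no approximation and no hypothesis. The vanishing of $D_T(0)$ and the violation of positivity are conditional. They require a defect that decays faster than $L^{-1/2}$, and this has not been shown. What has been shown is that, once the defect decays in this way, no vertex correction and no hard mode can prevent the suppression of the gluon zero mode.

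There are three further restrictions. First, the gluon field is that of the ordinary gauge, but the defect is averaged over the gauges (\ref{tw}). A spatial twist shifts the momenta of charged fields by amounts of order $1/L$. That the exponent in (\ref{expo}) equals the exponent of $G(p)$ is the usual assumption of finite-size scaling, and it is not proved here. A temporal twist amounts to a constant background field in the gauge condition, and (\ref{elec}) makes no statement at $\theta=0$. Second, (\ref{DT}) concerns $p=0$ on a growing torus, not the limit $p\to0$ in infinite volume. Third, the sign of the jumps relies on the minimum being global. For relative minima only (\ref{zw}) remains available.

The sum rule also shows how scaling and decoupling differ. For $\theta\ne0,\pi$, a constant color rotation that preserves (\ref{tw}) commutes with $H$ and leaves $h$ unchanged. A jump at such an angle is therefore a crossing of two different Gribov copies. At this angle the configuration lies on the boundary of the fundamental modular region.

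If the jumps with $j\ge1$ sum to no more than a fixed multiple of $J_0$, the two sides of (\ref{main}) are of the same order. The exponents are then related exactly as in (\ref{scaling}). Suppose instead that $\bar\sigma_1$ stays bounded away from zero while $|h(\theta)|\le\epsilon/L$ for all angles. Then (\ref{jumps}) requires at least $4\pi\bar\sigma_1/\epsilon$ jumps. A finite propagator corresponds to $\epsilon\sim L^{-1/2}$, for which this number grows at least like $\sqrt L$. In a decoupling solution of this kind, the whole defect is asymptotically generated by crossings of Gribov copies.

\section{Concluding remarks}\label{sconc}

In the absolute Landau gauge the zero mode of the gluon field is controlled, configuration by configuration, by the twist-averaged Kugo-Ojima defect. This sharpens Zwanziger's bound by the factor that makes it invariant under renormalization. It turns the relation between the ghost and gluon exponents of the high-temperature phase into an exact inequality. In addition, the chromoelectric defect at non-zero twist tends to its free value at high temperature, and the ghost dressing function is integrable uniformly in the volume.

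The remaining question is the decay of $\bar\sigma_1$ with $L$. By (\ref{jumps}), this is the question of how strongly the gluon zero mode jumps between degenerate Gribov copies during one period of the twist.

\appendix

\section{Regularity of the minimum}\label{areg}

For the linear choice, $f$ is a polynomial. Its second derivative along $Ue^{sX}$ is $-2\,\mathrm{Re}\,\tr(Ue^{sX}X^2)\le|X|^2$, which gives (\ref{conc}). For the logarithmic choice, (\ref{conc}) follows from Toponogov's comparison theorem \cite{CE}. The curves $Ue^{sX}$ are geodesics, and a bi-invariant metric has non-negative sectional curvature.

The logarithmic $f$ is analytic unless a shortest logarithm $A$ has $\|\ad A\|=2\pi$. In that case two different eigenvalues of $A$ give the same eigenvalue of $U$. Exchanging them produces a second shortest logarithm $A'$. With $X=A-A'$, the function $f(Ue^{sX})$ has a strictly concave kink at $s=0$. This variation is induced by a gauge transformation at the end point of the link. By (\ref{conc}), the other links at that site cannot cancel the kink, so $F$ is not minimal. Hence $f$ is analytic at all links of a minimum, and $A$ is continuous on the compact set of minimizing pairs $(\theta,\gamma)$.

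The choice of a piecewise smooth minimum rests on the following results \cite{DM}. The sets that can be defined from polynomials and analytic functions on compact boxes, using inequalities, logical operations and quantifiers, form an o-minimal structure. In such a structure, every definable family of non-empty sets admits a definable choice of one element from each set. Moreover, every definable function of one real variable is twice continuously differentiable outside a finite set.

Both choices of $f$ are definable. For the logarithmic one this follows from $f(U)=\min\{|A|^2/2:\ e^A=U,\ |A|^2\le2\pi^2N_c\}$. Therefore the set of minima is a definable family over $\theta\in[0,2\pi]$, and the choice used in section \ref{ssum} exists. The same argument applies when one link is moved around a circle.

\section{Trial gauge at high temperature}\label{atrial}

The logarithm of the partition function $Z$ is convex in $\beta$ and vanishes at $\beta=0$. Hence $\langle S\rangle\le-\ln Z$. Restricting all links to $d(U,1)\le\beta^{-1/2}$ gives $-\ln Z\le CV\ln\beta$. Since $d(U_p,1)^2\le C(N_c-\mathrm{Re}\,\tr U_p)$, translation invariance yields, for every plaquette,
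\[
\langle d(U_p,1)\rangle\le C\varepsilon,\qquad\varepsilon=(\ln\beta/\beta)^{1/2}.
\]

Let $R$ be the integer part of $\varepsilon^{-1/2}$. Divide space into boxes with sides between $R$ and $2R$. Consider a box with corner $\vec c$. For $0\le x_0<N_t$, let $\gamma_0(x)$ be the parallel transporter from $(0,\vec c)$ to $x$, taken first along the time axis and then along the three spatial axes in turn. Continue $\gamma_0$ periodically in time.

In the gauge $\gamma_0$, every link inside the box is the holonomy around a strip of at most $6R$ plaquettes. The only exception are the last temporal links, which are $P_{\vec c}$ times such a holonomy. Let $\epsilon_l$ be the distance of the link $l$ from $1$, or from $P_{\vec c}$ in the exceptional case. Then $\langle\epsilon_l\rangle\le CR\varepsilon$.

Choose a constant $v$ such that a shortest logarithm $Y$ of $vP_{\vec c}\,v^{-1}e^{\theta H}$ has length $d_*(P_{\vec c},e^{-\theta H})$. For $0\le x_0<N_t$ set
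\[
\gamma(x)=e^{-x_0Y/N_t}\,v\,\gamma_0(x),
\]
and continue this by (\ref{tw}). The spatial links inside the box are now within $\epsilon_l$ of $1$, and all temporal links are within $\epsilon_l$ of $e^{Y/N_t}$.

As $f$ is Lipschitz continuous, each line in time direction contributes at most $|Y|^2/(2N_t)+C\sum_l\epsilon_l$ to $F$, with the sum taken along the line. The same sum bounds $d_*(P_{\vec x},P_{\vec c})$. So $|Y|$ may be replaced by $d_*(P_{\vec x},e^{-\theta H})$ at the same cost. Finally, at most $3V/R$ links cross the faces of the boxes, and each contributes at most $C$. Altogether
\[
\E(\theta)-q(\theta)\le\eta=C\Big(\sum_l\epsilon_l+\frac VR\Big).
\]
The right side is independent of $\theta$. Its expectation value is at most $CV(R\varepsilon+1/R)$, which proves (\ref{eta}).

\end{document}
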